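\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\indep}{\perp\!\!\!\perp}
\newcommand{\X}{\mathcal X}
\newcommand{\K}{\mathcal K}
\newcommand{\Hy}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{Deep determinism and the identification of mechanism:\\
series--parallel circuits of categorical and continuous causes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Summary}\end{center}

\noindent{\small
Tests for mechanistic interaction show that some individuals respond to their exposures in a certain way. We ask when population risks determine the whole distribution of individual mechanisms. For a binary response and any number of ordered categorical or continuous factors, we answer this for every hypothesis that is preserved by monotone recoding of the factors. There are two possibilities. Either some probability of causation can be both $0$ and $1$ for the same data, or every individual behaves as a series--parallel circuit of threshold switches, with wiring drawn from one common graph. In the second case the wiring, the prevalence of each circuit and the joint distribution of its thresholds are all identified. The graph need not be known, and the hidden causes may be arbitrarily dependent. Each prevalence is a single additive interaction contrast. We also find all the testable implications of the circuit model, extending Choquet's representation of capacities, and show that the wiring can be learned in polynomial time from a sample of polynomial size.}

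\section{Introduction}

Suppose that a binary response $Y$ is influenced by factors $X=(X_1,\dots,X_n)$ and by a largely unobserved context $V$. Berzuini and Dawid \cite{BD} use the term \emph{deep determinism} for the assumption that
\[
Y=f(X,V)
\]
for an unknown function $f$. Each individual then has a response pattern $F=f(\cdot,V)$. An experiment that treats each individual once reveals only the average of these patterns, the \emph{risk surface}
\[
p(x)=E\,F(x).
\]

For two factors, Berzuini and Dawid give a condition on $p$ under which the factors coact in some context. Related conditions appear in \cite{VR08,VR12,Ram}. The scientific question behind this work is larger. One wants to know which factors operate in the same mechanism, how they are arranged in it, at what doses they act, and in what fraction of the population.

Two familiar identities between logical variables stand in the way:
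\begin{equation}\label{obst}
0+1=s+(1-s),\qquad (s\wedge t)+(s\vee t)=s+t.
\end{equation}
Each describes two different populations with the same risks. One would expect many further obstacles as $n$ grows, since $n$ binary factors give only $2^n$ risks and doubly exponentially many monotone patterns. We prove that, for hypotheses which leave the dose scales free, \emph{these two are the only obstacles}.

Call a population \emph{coherent} if each factor acts in one direction, and each pair of factors interacts with one sign, wherever the effect or interaction is present at all. Our results are as follows.
\begin{enumerate}
\item In a coherent population every individual is a series--parallel circuit of threshold switches, and $p$ determines the distribution of these circuits. The directions and signs need not be known. In particular, the proportion of individuals whose mechanism involves exactly the factors in a nonempty set $R$ is
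\[
\min_z\,\bigl|\text{additive interaction among $R$, with the other factors fixed at $z$}\bigr|,
\]
each factor in $R$ being varied over its whole range (Theorem~\ref{ident}).
\item No other scale-free hypothesis identifies the distribution of patterns (Theorems~\ref{dich} and~\ref{cont}).
\item A risk surface comes from a coherent population exactly when its interactions of all orders obey a sign rule fixed by the pairwise signs (Theorem~\ref{test}).
\item With independent factors, pairwise statistics recover the wiring from a sample of polynomial size (Theorem~\ref{learn}).
\end{enumerate}

Sections~\ref{s:pat} and~\ref{s:coh} describe individual patterns. Section~\ref{s:core} links the risk surface to observational data. Sections~\ref{s:id}--\ref{s:learn} prove the results above, and the remaining sections give examples and discuss earlier work.

\section{Patterns and circuits}\label{s:pat}

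Factor $i$ takes values in a totally ordered set $\X_i$ with least element $l_i$ and greatest element $u_i>l_i$. Finite sets and closed intervals are allowed, in any combination. Put $\X=\prod_i\X_i$, $l=(l_i)$ and $u=(u_i)$.

\begin{definition}{\bf (Pattern, population)}
A \emph{pattern} is a function $f:\X\to\{0,1\}$. Factor $i$ is \emph{relevant} to $f$ if changing $x_i$ alone can change $f(x)$. A \emph{population} is a random pattern $F$, each $F(x)$ being a random variable. Its \emph{law} is the family of joint distributions of finitely many of the $F(x)$.
\end{definition}

\begin{definition}{\bf (Contrast)}
Let $R$ be a nonempty set of factors. A \emph{box} $B$ on $R$ is a choice of values $a_i<b_i$ for $i\in R$. A \emph{background} $z$ assigns values to the other factors. The corresponding \emph{contrast} of a function $h$ on $\X$ is
\[
\Delta_Rh(B\mid z)=\sum_{J\subseteq R}(-1)^{|R\setminus J|}\,h(b_J,a_{R\setminus J},z).
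\]
The \emph{full} box has $a_i=l_i$ and $b_i=u_i$. We write $\Delta_i$ and $\Delta_{ij}$ when $R=\{i\}$ and $R=\{i,j\}$.
\end{definition}

Thus $\Delta_ip$ is a risk difference and $\Delta_{ij}p$ is the usual additive interaction.

\begin{definition}{\bf (Scale-free hypothesis)}
A \emph{hypothesis} is a set $\Hy$ of patterns. A population satisfies it if all its patterns lie in $\Hy$. The hypothesis is \emph{scale-free} if, whenever $f\in\Hy$ and the maps $r_i:\X_i\to\X_i$ are non-decreasing, the recoded pattern $f(r_1(x_1),\dots,r_n(x_n))$ is in $\Hy$.
\end{definition}

Such a hypothesis restricts how the factors combine, but says nothing about how an administered dose becomes an effective dose. A constant $r_i$ describes an individual who does not respond to factor $i$ within the range studied. Monotonicity is one example of a scale-free hypothesis.

Now let $G$ be a graph on the factors. A \emph{formula} on a nonempty set $S$ combines logical variables $s_i$, $i\in S$, each used exactly once, by two-input gates $\wedge$ and $\vee$. Any two variables first meet at a unique gate. The formula \emph{follows} $G$ if $s_i$ and $s_j$ meet at a $\wedge$ gate exactly when $ij$ is an edge. We call $S$ \emph{admissible} if some formula on $S$ follows $G$. We shall use three elementary facts.
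\begin{itemize}
\item All formulas on $S$ that follow $G$ compute the same function $c_S$. Indeed, induction on the formula shows that it equals $1$ exactly when $\{i:s_i=1\}$ contains a maximal clique of the subgraph induced on $S$.
\item Deleting a variable, together with the gate it enters, leaves a formula that follows $G$. So nonempty subsets of admissible sets are admissible.
\item Write $c_S$ as a multilinear polynomial, using $s\wedge t=st$ and $s\vee t=s+t-st$. The coefficient of $\prod_{i\in S}s_i$ is
\[
\eps_S=(-1)^{\text{number of $\vee$ gates}}.
\]
In particular $c_S$ depends on all its variables.
\end{itemize}
It is classical, though not needed below, that $S$ is admissible exactly when no four of its members induce a path in $G$ \cite{CLS}.

\begin{definition}{\bf (Circuit)}
A \emph{switch} for factor $i$ is a non-constant, non-decreasing function $g_i:\X_i\to\{0,1\}$. A \emph{$G$-circuit} is a pattern
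\[
f(x)=c_S\bigl(g_i(x_i):i\in S\bigr),
\]
with $S$ admissible and each $g_i$ a switch, or a constant pattern, for which we put $S=\emptyset$. The set of $G$-circuits is denoted by $\K(G)$.
\end{definition}

\head{Example (Electrical):} Wire switches $1$ and $2$ in series, and put switch $3$ in parallel with the pair. Current flows when $(s_1\wedge s_2)\vee s_3=1$. Here $G$ has the single edge $12$, and $\eps_{\{1,2,3\}}=-1$. If switch $2$ is stuck closed, the pattern becomes $s_1\vee s_3$, which is another $G$-circuit.

\head{Example (Biological):} Let a disease be the root of a tree of hidden binary mediators. Some mediators need all their inputs, and the others need any one. Each factor activates its own leaf when it passes a personal threshold. The context may also lock any node on or off. Locking an input of a gate either deletes that input or locks the gate, so every individual is a circuit for the graph of the intact tree. The thresholds and locks may have any joint distribution. Noisy-OR models with shared frailty are a special case.

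\section{Monotonicity and coherence}\label{s:coh}

\begin{definition}{\bf (Coherence)}
A pattern $f$ is \emph{$G$-coherent} if it is non-decreasing in each factor and, for all boxes and backgrounds,
\[
\Delta_{ij}f\ge0\ \text{ if $ij$ is an edge of $G$},\qquad
\Delta_{ij}f\le0\ \text{ otherwise}.
\]
A population is $G$-coherent if all its patterns are. It is \emph{coherent} if it is $G$-coherent for some $G$, after the orders of some of the ranges have been reversed.
\end{definition}

Every contrast of a recoded pattern is either zero or a contrast of the original pattern on the same factors. Hence $G$-coherence is scale-free. We shall show that the $G$-coherent patterns are exactly the $G$-circuits.

We first compute the contrasts of a circuit. For a circuit $f$, let $I_{R,B}(f)=1$ if $R\subseteq S$ and $g_i(a_i)\ne g_i(b_i)$ for every $i\in R$, and let $I_{R,B}(f)=0$ otherwise. In words, all factors in $R$ take part and their thresholds lie in $B$. The point of the next lemma is that the same two backgrounds serve every circuit at once.

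\begin{lemma}\label{key}
For each admissible $R$ there are backgrounds $z_R^-$ and $z_R^+$, depending only on $G$ and $R$, such that for every $f\in\K(G)$ and every box $B$,
\begin{align}
\eps_R\,\Delta_Rf(B\mid z_R^+)&=I_{R,B}(f),\label{plus}\\
\eps_R\,\Delta_Rf(B\mid z_R^-)&=I_{R,B}(f)\,\mathbf 1\{S=R\}.\label{minus}
\end{align}
At any other background, $\eps_R\Delta_Rf(B\mid z)$ lies between these two values. If $R$ is not admissible, then $\Delta_Rf\equiv0$ and $I_{R,B}(f)=0$.
\end{lemma}

\begin{proof}
Call $1$ the \emph{neutral} input of a $\wedge$ gate, and $0$ that of a $\vee$ gate. Let $R$ be admissible and $k\notin R$. Suppose $R\cup\{k\}$ is admissible, and take any formula on it that follows $G$. Setting $s_k$ to the neutral value of the gate it enters leaves $c_R$. The opposite value makes that gate constant, so the result ignores a member of $R$ and is not $c_R$. The neutral value is therefore determined by the function $c_{R\cup\{k\}}$, whichever formula is used. Denote it by $\nu_k$. If $R\cup\{k\}$ is not admissible, put $\nu_k=0$. Let $z_R^+$ set factor $k$ to $u_k$ when $\nu_k=1$ and to $l_k$ when $\nu_k=0$. Let $z_R^-$ use the opposite endpoints.

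If $R\not\subseteq S$, then $f$ ignores a member of $R$, and every quantity in the lemma is zero. This covers all inadmissible $R$. So let $R\subseteq S$, and fix a formula for $c_S$ that follows $G$.

Call a maximal subformula with no variable in $R$ a \emph{side branch}. The side branches partition $S\setminus R$. Each enters a gate whose other input contains a variable in $R$. A background $z$ fixes the output of every side branch, and there are two cases.

If all these outputs are neutral, the formula reduces to $c_R$. Differencing in all the variables of $R$ removes every monomial except the highest, so
\[
\Delta_Rf(B\mid z)=\eps_R\prod_{i\in R}\{g_i(b_i)-g_i(a_i)\}=\eps_RI_{R,B}(f).
\]
If some output is not neutral, its gate becomes constant. A member of $R$ is then ignored, and the contrast is zero. When $S=R$ there are no side branches, and the first case always applies.

Finally, let $k$ belong to a side branch. Delete all variables outside $R\cup\{k\}$. In the resulting formula, $s_k$ enters the gate that its side branch entered. Hence $\nu_k$ is the neutral value of that gate, and it is the same for all $k$ in the branch. A formula whose inputs are all equal outputs their common value. Since $g_k(l_k)=0$ and $g_k(u_k)=1$, every side branch is neutral at $z_R^+$, and none is neutral at $z_R^-$. This proves \eqref{plus} and \eqref{minus}.
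\end{proof}

Taking $R=\{i\}$ in \eqref{plus} shows that $S$ is the set of relevant factors, and that $f$ determines its switches.

We need one published result. A \emph{minterm} of a monotone Boolean function is a minimal set of variables which, set to $1$, force the value $1$. A \emph{maxterm} is a minimal set which, set to $0$, force the value $0$. Gurvich's theorem \cite{Gur,KLNSW} states that a non-constant monotone Boolean function, depending on all its variables, is computed by a $\wedge,\vee$ formula using each variable once if and only if every minterm meets every maxterm in exactly one variable.

\begin{theorem}\label{struct}
A pattern is $G$-coherent if and only if it is a $G$-circuit.
\end{theorem}

\begin{proof}
Lemma~\ref{key} with $|R|\le2$ shows that circuits are coherent. Conversely, let $f$ be $G$-coherent and non-constant, with relevant set $S$.

We first show that $S$ is admissible. Restrict each factor to $\{l_i,u_i\}$, obtaining a monotone Boolean function $\varphi$ of the variables in $S$. For $i\in S$, the contrast $\Delta_if$ on the full box equals $1$ at some background. By coherence this contrast is monotone in each coordinate of the background. It therefore equals $1$ at a background consisting of endpoints, so $\varphi$ depends on every variable in $S$.

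Suppose $i$ and $j$ lie in one minterm. Setting the rest of that minterm to $1$, and all other variables to $0$, leaves $s_i\wedge s_j$. This has contrast $+1$, so $ij$ is an edge. Dually, two members of a maxterm give a restriction $s_i\vee s_j$, with contrast $-1$, and are not adjacent. A minterm and a maxterm thus share at most one variable. They cannot be disjoint, so Gurvich's theorem gives a formula for $\varphi$. For any pair $i,j$, making all its side branches neutral leaves $s_i\wedge s_j$ or $s_i\vee s_j$, according to the gate at which they meet. By coherence, the formula follows $G$.

We now use induction on $|S|$. If $|S|=1$, then $f$ is a switch. Otherwise the output gate of the formula splits $S$ into parts $S'$ and $S''$. Write $x_S=(x',x'')$.

If that gate is $\wedge$, every pair joining $S'$ to $S''$ is an edge. Raising one coordinate at a time in each part expresses
\[
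f(u',u'')-f(x',u'')-f(u',x'')+f(x',x'')
\]
as a sum of contrasts for such pairs, so it is non-negative. Since $f(u',u'')=1$ and $f$ is non-decreasing, it follows that
\[
f(x',x'')=f(x',u'')\wedge f(u',x'').
\]
If the gate is $\vee$, the same argument starting from $f(l',l'')=0$ gives
\[
f(x',x'')=f(x',l'')\vee f(l',x'').
\]
In either case the two patterns on the right are $G$-coherent. Their relevant sets are exactly $S'$ and $S''$, because all of $S$ is relevant to $f$. They are circuits by induction, and hence so is $f$.
\end{proof}

Coherence mentions neither thresholds nor a tree. The theorem supplies both.

\head{Example (Logical):} The pattern $(X_1=2)\vee((X_1=1)\wedge(X_2=1))$ is used in \cite{BD} to illustrate one-sided interference. Its interaction contrast is $+1$ on $X_1\in\{0,1\}$ and $-1$ on $X_1\in\{1,2\}$, so it is not coherent. Nor is the pattern ``at least two of three exposures''.

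\section{The core conditions}\label{s:core}

The following conditions, adapted from \cite{BD}, make the risk surface available from observational data. Write $V=(C,U)$ with $C$ observed, and let $\sigma$ index the regime of data collection.

\begin{definition}{\bf (Core conditions)}
\begin{enumerate}
\item $Y=f(X,C,U)$, with the same measurable $f$ in every regime.
\item $U\indep(X,\sigma)\mid C$.
\item In the stratum $C=c$ under study, $X$ has support $\X$ and the function $p(x)=E\{f(x,c,U)\mid C=c\}$ is continuous. For categorical factors this just says that every $x$ has positive probability.
\end{enumerate}
\end{definition}

By the first two conditions, $p(x)$ is a version of $P(Y=1\mid X=x,C=c)$. By the third, it is the only continuous version. We work within one stratum and drop $c$ from the notation. The further condition of \cite{BD}, that the factors be independent of one another, is used only in Section~\ref{s:learn}.

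\section{Identifying the mechanism}\label{s:id}

\begin{theorem}\label{ident}
Let $F$ be a coherent population, with relevant set $S$ and risk surface $p$. For every nonempty $R$ and every box $B$ on $R$,
\begin{align}
P(S=R,\ \text{the thresholds of $R$ lie in $B$})&=\min_z|\Delta_Rp(B\mid z)|,\label{min}\\
P(S\supseteq R,\ \text{the thresholds of $R$ lie in $B$})&=\max_z|\Delta_Rp(B\mid z)|.\label{max}
\end{align}
Also $P(F\equiv1)=\min p$ and $P(F\equiv0)=1-\max p$. Any two coherent populations with the same risk surface have the same law, even if their directions and graphs are not assumed to agree.
\end{theorem}

\begin{proof}
Reversing a range affects only the signs of contrasts. In proving the formulas we may therefore suppose that $F$ is $G$-coherent. By Theorem~\ref{struct} it is a random $G$-circuit. Lemma~\ref{key} expresses the indicators of the events in \eqref{min} and \eqref{max} as contrasts of $F$, so these events are measurable. Taking expectations in the lemma gives both formulas. For admissible $R$ the extrema are attained at $z_R^-$ and $z_R^+$, and for inadmissible $R$ both sides vanish. Moreover $F\equiv1$ exactly when $F(l)=1$, and $F\equiv0$ exactly when $F(u)=0$.

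It remains to recover the law from $p$ alone. Formula \eqref{min} on the full box gives $P(S=R)$. Fix a nonempty $R$ for which this is positive. For $i\in R$, formula \eqref{max} shows that $\Delta_ip$ is not identically zero. Its sign gives the direction of factor $i$. For $i,j\in R$, the same formula shows that $\Delta_{ij}p$ is not identically zero. Its sign, taken in the directions just found, tells us whether $ij$ is an edge. Thus $p$ determines $c_R$.

Now fix a finite product grid containing $l$ and $u$. On this grid a non-constant circuit is specified by $R$, by $c_R$, by the directions, and by the two consecutive grid values between which each switch flips. Formula \eqref{min} gives the probability of each such specification. Every finite subset of $\X$ lies in such a grid, so the law is determined.
\end{proof}

The main theorem says that nothing else works.

\begin{theorem}\label{dich}
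For a scale-free hypothesis $\Hy$, exactly one of the following holds.
\begin{enumerate}
\item[(a)] After reversal of some of the ranges, $\Hy\subseteq\K(G)$ for some graph $G$. The risk surface then determines the law of every population satisfying $\Hy$.
\item[(b)] There are two populations satisfying $\Hy$, with the same risk surface, and two settings $x,x'$, such that $P\{F(x)\ne F(x')\}$ is $0$ in one population and $1$ in the other.
\end{enumerate}
There are exactly $2^{n(n+1)/2}$ maximal scale-free hypotheses under which the law is identified, one for each choice of directions and graph.
\end{theorem}

\begin{proof}
By Theorems~\ref{struct} and~\ref{ident}, the inclusion in (a) gives identification and so excludes (b). We show that one of the two must hold.

Fix any switch $d_i$ for each factor. We use only the recodings in which $r_i(x_i)$ is $a_i$ or $b_i$ according as $d_i(x_i)$ is $0$ or $1$, for some $a_i\le b_i$.

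Suppose that raising factor $i$ increases some pattern in $\Hy$ somewhere, and decreases some pattern in $\Hy$ somewhere. Recoding these patterns shows that $\Hy$ contains $d_i$, $1-d_i$, $0$ and $1$. Take the equal mixture of $0$ and $1$, and the equal mixture of $d_i$ and $1-d_i$. These satisfy (b) with $x=l$ and $x'=u$.

Otherwise we can reverse ranges so that every pattern in $\Hy$ is non-decreasing, replacing $d_i$ by $1-d_i$ on each reversed range. On a $2\times2$ table such a pattern is one of $0$, $1$, $s$, $t$, $s\wedge t$ and $s\vee t$. Only the last two have nonzero contrast, equal to $+1$ and $-1$ respectively. Suppose both signs occur in $\Hy$ for some pair $i,j$. Recoding shows that $\Hy$ contains $d_i\wedge d_j$, $d_i\vee d_j$, $d_i$ and $d_j$. By \eqref{obst}, the equal mixture of the first two has the same risk surface as the equal mixture of the last two. Choose $x$ with $(x_i,x_j)=(u_i,l_j)$, and $x'$ with $(x_i',x_j')=(l_i,u_j)$. Then $F(x)=F(x')$ always in the first mixture and never in the second, which is (b).

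In the remaining case each pair shows at most one sign. Join $i$ and $j$ when that sign is positive. Every pattern in $\Hy$ is then $G$-coherent, and Theorem~\ref{struct} gives (a).

Finally, each class $\K(G)$ is scale-free. Its one-factor members determine the directions, and its two-factor members determine $G$. So none of these classes contains another, and there are $2^n\,2^{n(n-1)/2}$ of them.
\end{proof}

For continuous factors observed over a bounded range, the same classification follows from a weaker requirement: the hypothesis need only be unaffected by invertible changes of measurement scale.

\begin{theorem}\label{cont}
Let $\Hy$ be a set of patterns on $\mathbb R^n$, right-continuous in each factor, that is invariant under increasing homeomorphisms of each axis. Let $W=[0,1]^n$. Under $\Hy$, the risk surface on $W$ determines the law of the pattern on $W$ if and only if, for some directions and some $G$, every member of $\Hy$ is a $G$-circuit on every compact rectangle.
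\end{theorem}

\begin{proof}
Sufficiency follows from Theorem~\ref{ident}. Assume identification, and let $f\in\Hy$. Call $t$ a \emph{change point} of factor $i$ if the section $f(x_i,\cdot)$ is not constant in $x_i$ on any neighbourhood of $t$.

Suppose factor $i$ has two change points. Surround them by disjoint bounded open intervals. Each interval contains two values of $x_i$ at which $f$ differs, for some background. After rescaling, we may suppose that these intervals and backgrounds lie within $W$. There are then increasing homeomorphisms $\alpha$ and $\beta$ of axis $i$, one supported in each interval, such that $f\circ\alpha$ and $f\circ\beta$ both differ from $f$ on $W$. As the intervals are disjoint,
\[
f+f\circ\alpha\circ\beta=f\circ\alpha+f\circ\beta.
\]
This contradicts identification.

So each factor has at most one change point. By right-continuity, $f$ is a function of indicators $\mathbf 1\{x_i\ge t_i\}$, one for each relevant factor. Take $d_i=\mathbf 1\{x_i\ge\frac12\}$. Each recoding used in the proof of Theorem~\ref{dich} turns the $i$th indicator into $1$, $d_i$ or $0$. The same effect is obtained on $W$ by moving $t_i$ to $-1$, $\frac12$ or $2$. That proof therefore applies to the restrictions of $\Hy$ to $W$, and makes them all $G$-coherent for common directions and a common $G$. Any compact rectangle can be rescaled onto $W$, so Theorem~\ref{struct} completes the proof.
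\end{proof}

We can now measure the interaction that Berzuini and Dawid set out to detect. Fix an individual and a background for $\{i,j\}$. In their terminology, $X_i$ \emph{interferes} with $X_j$ if $X_j$ is relevant to the resulting two-factor pattern and some value of $X_i$ forces $Y=0$ for all values of $X_j$.

\begin{corollary}\label{coact}
In a $G$-coherent population, interference is always mutual. With $B$ the full box, the proportion of individuals in whom $X_i$ and $X_j$ interfere at some background is
\[
\max\bigl\{0,\ \max_z\Delta_{ij}p(B\mid z)\bigr\}.
\]
\end{corollary}

\begin{proof}
Fixing the background leaves a constant, a single switch, $g_i\vee g_j$ or $g_i\wedge g_j$. Only the last shows interference, and it does so in both directions. It is also the only one with positive contrast. By Lemma~\ref{key}, it occurs at some background exactly when $ij$ is an edge and $\{i,j\}\subseteq S$. Now apply \eqref{max}.
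\end{proof}

\head{Remark 1:} The wiring survives unmeasured confounding if each factor has an instrument. Suppose $X_i=r_i(Z_i,V)$ with $r_i$ non-decreasing in $Z_i$, that $Z\indep V$, and that $Z$ affects $Y$ only through $X$. If $F$ is $G$-coherent, so is the response to $Z$. Every nonzero pairwise contrast of $P(Y=1\mid Z)$ then has the sign prescribed by $G$, however strongly $V$ confounds $X$ and $Y$. The prevalences obtained in this way refer to the response to $Z$.

\head{Remark 2:} No graph has to be selected before estimating a prevalence. Replacing $p$ by an estimate $\hat p$ changes the right side of \eqref{min} or \eqref{max} by at most $2^{|R|}\sup|\hat p-p|$.

\section{Testing coherence}\label{s:test}

\begin{theorem}\label{test}
A function $p:\X\to[0,1]$ is the risk surface of a $G$-coherent population if and only if, for every nonempty $R$ and all boxes and backgrounds,
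\begin{equation}\label{signs}
\eps_R\,\Delta_Rp\ge0\ \text{ if $R$ is admissible},\qquad
\Delta_Rp=0\ \text{ otherwise}.
\end{equation}
\end{theorem}

\begin{proof}
Necessity follows from Theorem~\ref{struct} and Lemma~\ref{key}.

For sufficiency, first let the ranges be finite. Call a box a \emph{cell} if each $a_i,b_i$ are consecutive. For admissible $R$ and a cell $B$, let $f_{R,B}$ be the circuit with relevant set $R$ and thresholds in $B$. Put
\[
w_{R,B}=\eps_R\Delta_Rp(B\mid z_R^-)\ge0,\qquad
h=p-p(l)-\sum_{R,B}w_{R,B}\,f_{R,B}.
\]
By \eqref{minus}, $\Delta_Rh(B\mid z_R^-)=0$ for every admissible $R$ and every cell $B$. Since contrasts add over cells, the same holds for every box. For inadmissible $R$ we have $\Delta_Rh\equiv0$.

Suppose $h$ is not constant, and choose a maximal $R$ with $\Delta_Rh\not\equiv0$. This $R$ is admissible. By maximality, changing one coordinate of $z$ never changes $\Delta_Rh(B\mid z)$. The contrast therefore always equals its value at $z_R^-$, which is zero. This is a contradiction. Hence $h\equiv h(l)=0$.

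Evaluating $h$ at $u$ gives $p(l)+\sum w_{R,B}=p(u)$. Assign probability $w_{R,B}$ to $f_{R,B}$, probability $p(l)$ to the constant $1$, and probability $1-p(u)$ to the constant $0$. This population has risk surface $p$.

Now allow general ranges. Each inequality defining coherence involves finitely many points, so $\K(G)$ is closed in the compact space $\{0,1\}^{\X}$. Its regular Borel probability measures form a weak* compact set. For each finite product grid containing $l$ and $u$, the measures whose risk surface equals $p$ on that grid form a closed subset. This subset is nonempty: apply the finite case, and extend each circuit by rounding its arguments down to the grid. Any finitely many grids have a common refinement, so these closed subsets have a common point. That measure is the required population.
\end{proof}

\head{Remark 1:} Every triple is admissible, so \eqref{signs} makes a simple prediction. The three-way interaction is non-negative if the three pairs have the same sign, and non-positive if they do not.

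\head{Remark 2:} The recovered law has a meaning even if coherence is not assumed. Suppose $p$ satisfies \eqref{signs}. Every population with this surface has $E|\Delta_RF|\ge\eps_R\Delta_Rp$ for $|R|\le2$. Equality for all these contrasts makes $F$ almost surely $G$-coherent on each finite grid. The law of Theorem~\ref{ident} is therefore the unique explanation of $p$ that simultaneously minimises all mean absolute individual effects and pairwise interactions.

\head{Remark 3:} Two responses per context can verify both coherence and deep determinism. Take finite ranges and let $\mu(x)=P(Y=1\mid X=x,V)$, with no determinism assumed. If each context can be exposed twice, with responses independent given $V$, then all moments $E\{\mu(x)\mu(x')\}$ are observable. The function $\mu$ is almost surely a $G$-circuit if and only if
\[
E\,\mu(x)^2=p(x)\quad\text{and}\quad E(\Delta_R\mu)^2=\eps_R\Delta_Rp
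\]
for all $x$ and all contrasts with $|R|\le2$. The first equation says that $\mu$ takes only the values $0$ and $1$. Each $D=\eps_R\Delta_R\mu$ is then an integer, so $D^2\ge D$, and the second equation says that $D\in\{0,1\}$.

\section{Learning the wiring}\label{s:learn}

With many factors the whole risk surface cannot be tabulated. The graph can nevertheless be learned from pairwise statistics.

Let the factors be real-valued and coded so that the population is $G$-coherent, with $G$ unknown. Suppose that $X_1,\dots,X_n,V$ are mutually independent, with unknown distributions. Split $2m$ independent subjects into $m$ pairs $(X,Y)$, $(X',Y')$. Let $\hat\theta_{ij}$ be the average over the pairs of
\[
Y\,\sgn(X_i-X_i')\,\sgn(X_j-X_j'),
\]
and let $\theta_{ij}$ be its expectation. Define $\hat G$ by joining $i$ and $j$ when $\hat\theta_{ij}>0$. This takes $O(mn^2)$ operations.

\begin{theorem}\label{learn}
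(i) For every $\lambda>0$, with probability at least $1-\binom n2e^{-m\lambda^2/2}$, the graphs $\hat G$ and $G$ agree on all pairs with $|\theta_{ij}|\ge\lambda$.

(ii) However small the interactions may be, each individual's pattern $F$ can be replaced by a $\hat G$-circuit $\hat F$ so that
\[
P\{\hat F(X)\ne F(X)\}\le\sqrt{2n^3}\;m^{-1/4},
\]
where the probability is over the sample and a new subject.
\end{theorem}

\begin{proof}
Fix a circuit $f$. Let $\theta_{ij}(f)$ be the expectation above with $Y=f(X)$, and let $\theta_i(f)=E\{f(X)\sgn(X_i-X_i')\}$. These vanish if an index lies outside $S$. For $i\in S$, put $q_i=P\{g_i(X_i)=1\}$ and $v_i=q_i(1-q_i)$. By symmetry, $E\sgn(X_i-X_i')=0$ and $E\{g_i(X_i)\sgn(X_i-X_i')\}=v_i$. Multilinearity and independence give
\[
\theta_i(f)=v_i\,\partial_ic_S(q),\qquad
\theta_{ij}(f)=v_iv_j\,\partial_i\partial_jc_S(q).
\]
Here $\partial_ic_S(q)$ is the probability that switch $i$ decides the output. So replacing $X_i$ by $X_i'$ changes $f$ with probability $2\theta_i(f)$.

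Consider the gate at which $i$ and $j$ meet. Let $L$ and $M$ be the polynomials of its inputs, containing $i$ and $j$ respectively. Let $\gamma\in[0,1]$ be the probability that the value of this gate decides the output. At the point $q$ we have
\[
\partial_i\partial_jc_S=\eps_{\{i,j\}}\,\gamma\,\partial_iL\,\partial_jM,\qquad
0\le\partial_ic_S\le\gamma\,\partial_iL,\qquad
0\le\partial_jc_S\le\gamma\,\partial_jM.
\]
Since $\gamma^2\le\gamma$,
\begin{equation}\label{prod}
\eps_{\{i,j\}}\,\theta_{ij}(f)\ge\theta_i(f)\,\theta_j(f)\ge0.
\end{equation}
Thus individuals do not cancel one another: $E|\theta_{ij}(F)|=\eps_{\{i,j\}}\theta_{ij}=|\theta_{ij}|$.

Let $\mathcal E$ be the set of pairs on which $\hat G$ and $G$ differ. For a pair in $\mathcal E$, the estimate has deviated from its mean by at least $|\theta_{ij}|$, in a direction fixed by $G$. Hoeffding's inequality and a union bound give (i).

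For (ii), choose from each pair in $\mathcal E$ a member with the smaller value of $\theta_k(f)$. Let $D$ be the set of chosen factors. By \eqref{prod},
\[
\sum_{k\in D}\theta_k(f)^2\le\sum_{ij\in\mathcal E}|\theta_{ij}(f)|.
\]
Replace $X_k$ by $X_k'$ for $k\in D$, one factor at a time. The output changes with probability at most $2\sum_{k\in D}\theta_k(f)$. Hence some fixed setting of the factors in $D$ gives a pattern $\hat f$ with no larger probability of disagreement. Only finitely many switch states are involved, so this setting can be chosen measurably. The pattern $\hat f$ is $G$-coherent, and its contrasts vanish for all pairs in $\mathcal E$. It is therefore a $\hat G$-circuit.

By the Cauchy--Schwarz and Jensen inequalities, the probability in (ii) is at most
\[
2\Bigl(n\,E\sum_{ij\in\mathcal E}|\theta_{ij}|\Bigr)^{1/2}
\le2\Bigl(n\sum_{i<j}E|\hat\theta_{ij}-\theta_{ij}|\Bigr)^{1/2}
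\le2\Bigl(\frac{n^3}{2\sqrt m}\Bigr)^{1/2}.\qedhere
\]
\end{proof}

\section{Examples}

\noindent{\bf Example (Multiplicative risks):} Let $p(x)=p(u)\prod_i\rho_i(x_i)$, where $p(u)>0$ and each $\rho_i$ is non-negative and non-decreasing with $\rho_i(u_i)=1$. This satisfies \eqref{signs} for the complete graph. The coherent explanation therefore puts all factors in series. By \eqref{min}, among individuals with $F\not\equiv0$ the factors are relevant independently, factor $i$ with probability $1-\rho_i(l_i)$.

\head{Example (Refutation):} Take three binary exposures, with risks $0$, $0.1$, $0.4$ and $0.8$ when none, one, two and three are present. All pairwise contrasts are positive, but the three-way contrast is $-0.1$. No coherent population has these risks. If the effects are monotone, some pair must act in parallel in some context, although every pair appears synergistic at every background.

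\section{Relations with previous work}

For one binary factor, Theorem~\ref{ident} is the identification of probabilities of causation under monotonicity \cite{TP}. For two binary factors, the second identity in \eqref{obst} is the known ambiguity between synergistic and parallel action \cite{GP,DB}, and excluding either type removes it. Work on mechanistic interaction has mainly provided conditions for the existence of a response type \cite{BD,VR08,VR12,Ram}, bounds on its prevalence \cite{Sjo}, or particular identified averages over types \cite{Luo}.

The closest general result is due to Koch and Imai \cite{KI}. They show that a specified finite set of response types is identified exactly when an associated matrix is invertible, and they give the resulting inversion formula and testable implications. One of their examples is the two-factor noisy-OR with dependent causes. Theorem~\ref{dich} determines all scale-free hypotheses that meet such a criterion, for any number of factors, and covers continuous ranges. Theorem~\ref{ident} also removes the need to specify the set of types. For $n\ge2$ the union of the classes $\K(G)$ fails their criterion, yet the risk surface determines the law when we know only that some one of these classes applies.

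For the complete and empty graphs, Theorem~\ref{test} is essentially Choquet's representation of completely monotone and completely alternating capacities \cite{Cho}; see \cite{Mac} for its interpretation on finite lattices. Lemma~\ref{key} provides the corresponding inversion for every other graph.

Sign restrictions on individual interactions were used by Twinam \cite{Twi} to tighten bounds on treatment effects. The use of the highest coefficient of a Boolean threshold rule, isolated by a mixed derivative, appears in Lee and Salani\'e \cite{LS}, where the rule is given and common to all individuals. Here the rule is unknown, and the set of factors entering it varies between individuals.

The combinatorics of a single formula is classical. For binary factors Theorem~\ref{struct} is a short consequence of Gurvich's theorem. Reconstruction of a formula from two-variable restrictions is treated in \cite{CV}, and statistical learning of such formulas under product distributions in \cite{Sch}. The opposite interaction signs of series and parallel components are familiar in reliability theory \cite{Arm}. Our contribution concerns arbitrary mixtures of circuits: their identification, their exact observable implications, and the proof that no other scale-free hypothesis is identified.

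\section{Illustrative study: recovering a three-factor circuit}

Consider the following artificial risks, in per cent, for three binary exposures.
\[
\begin{array}{c|cccccccc}
x_1x_2x_3&000&100&010&110&001&101&011&111\\\hline
p&2&11&14&45&33&36&37&50
\end{array}
\]
The criterion of \cite{BD}, applied at $x_3=0$, gives $45-11-14>0$. It shows that the first two factors coact in some context. The full list of contrasts gives more.
\[
\begin{array}{c|c|c|c}
R&\Delta_Rp\text{ at each background}&\text{circuit}&\text{prevalence}\\\hline
\{1\}&9,\ 31,\ 3,\ 13&x_1&3\\
\{2\}&12,\ 34,\ 4,\ 14&x_2&4\\
\{3\}&31,\ 25,\ 23,\ 5&x_3&5\\
\{1,2\}&22,\ 10&x_1\wedge x_2&10\\
\{1,3\}&-6,\ -18&x_1\vee x_3&6\\
\{2,3\}&-8,\ -20&x_2\vee x_3&8\\
\{1,2,3\}&-12&(x_1\wedge x_2)\vee x_3&12
\end{array}
\]
The pairwise signs give the graph with the single edge $12$. This predicts a non-positive three-way contrast, as observed, so the risks satisfy \eqref{signs}. Under coherence the last column follows from \eqref{min}. A further $2$ per cent always respond and $50$ per cent never do. Factors $1$ and $2$ share a pathway, and factor $3$ provides an alternative route. By Corollary~\ref{coact}, the first two factors coact in exactly $22$ per cent of the population.

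\section{Discussion}

Theorem~\ref{dich} marks the limit of what a risk surface can identify under scale-free restrictions on response patterns. Within that limit, additive contrasts of every order count individuals with a specified mechanism. Outside it, the same risks are compatible with a change of exposure mattering to everyone and to no one.

Coherence is a strong assumption. It excludes a smooth trade-off between two doses within an individual, and networks that cannot be reduced to series--parallel form. A single response per individual can refute it, but cannot in general confirm it. Where it is doubtful, one must accept bounds or add information of another kind, such as a parametric dose scale, restrictions on the distribution of contexts, or repeated responses. Also, an identified circuit describes behaviour under intervention. Matching its gates to molecules needs further evidence.

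Berzuini and Dawid stress that the context variable should be real, since a purely formal one can always be invented. Theorem~\ref{ident} shows that, under coherence, the conclusions do not depend on which such variable is chosen. Any two choices that make the response deterministic and coherent give the same distribution of mechanisms.

\end{document}
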